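# Fréchet means on the Hilbert sphere: the exact condition for the central limit theorem, and the rates when it fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai proved a central limit theorem (CLT) for Fréchet means on the infinite-dimensional sphere when the support has diameter at most π/2. We remove the support restriction. For an arbitrary law we determine the set of Fréchet means and show that one number, $\kappa=E[\theta\cot\theta]$, decides whether the root-$n$ theory holds. Here $\theta$ is the distance to the mean. If $\kappa>0$, we obtain the CLT, bootstrap consistency and a universal sub-Gaussian bound, with no further assumption. If $\kappa=0$, the mean is unique and the support avoids its antipode, the error is never $o_P(n^{-1/4})$. We find its exact asymptotics under a spectral condition. Every rate $n^{-\gamma}$ with $0<\gamma\le 1/4$ occurs.

## 1. Setting and previous results

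Let $H$ be a real, separable, infinite-dimensional Hilbert space, with unit sphere $S$ and closed unit ball $B$. The geodesic distance is $\rho(p,x)=\arccos\langle p,x\rangle$. Let $X,X_1,X_2,\dots$ be i.i.d. with law $P$ on $S$, and let $P_n$ be the empirical law. Put

$$\phi(t)=\tfrac12\arccos^2t,\qquad F(p)=E\phi(\langle p,X\rangle),\qquad F_n(p)=P_n\phi(\langle p,X\rangle)\qquad(p\in B).$$

A *mean* is a minimiser of $F$ on $S$. We write $\hat\mu_n$ for any measurable choice of minimiser of $F_n$ on $S$. As is usual in M-estimation, we also consider *near-means*: estimators $p_n\in S$ with $F_n(p_n)\le\min_SF_n+o_P(1/n)$.

The best previous results known to us are the following.

- **Existence and uniqueness.** Dai [3] proved both when the support has diameter at most π/2. Yokota [13] proved both, in CAT(1) spaces, for support in a ball of radius less than π/2. Tavakoli [12] showed that a mean need not exist, and that one exists if the closed span of the support is not all of $H$.
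- **Limit laws.** Dai [3] proved consistency, the CLT and bootstrap consistency under his diameter condition. Tavakoli [12, §4] leaves consistency and limit laws without a cap assumption untreated, and notes that Jaffe's general theory [7] does not apply to $S$.
- **Finite-sample bounds.** Brunel and Serres [1] give dimension-free bounds in CAT(1) spaces for radius less than π/4, and Schötz [11] for radius less than π/2. Le Gouic et al. [8] give bounds under geodesic extendibility, and high-probability bounds with law-dependent constants for some larger supports.
- **Slow rates.** These are known in finite dimensions as *smeariness* [4, 6]. Pal [9] determines support thresholds for it on finite-dimensional spheres.

## 2. New results

Let $L$ be the closed span of $\operatorname{supp}P$, and $\Pi$ the orthogonal projection onto $L$. Put $w=-\phi'$, so that $w(\cos\theta)=\theta/\sin\theta$, $w(1)=1$ and $w(-1)=\infty$. For a point $\mu\in S$ write

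$$\theta=\rho(\mu,X),\qquad V=\log_\mu X=\theta U,\qquad k=\theta\cot\theta\le1,\qquad W=w(\cos\theta).$$

Here $U$ is a unit vector in $\mu^\perp$. At $\theta=0$ set $U=0$ and $k=1$.

**Theorem 1 (all laws).** Let $P$ be any Borel probability measure on $S$.

**(a)** $F$ has a unique minimiser $m$ on $B\cap L$, and the set of means is $S\cap(m+L^\perp)$. Thus there is exactly one mean if $\|m\|=1$. If $\|m\|<1$, there is none when $L=H$, and there are at least two when $L\ne H$.

**(b)** We have $Ew(\langle m,X\rangle)\le2$. The number

$$\kappa:=\|E[w(\langle m,X\rangle)X]\|$$

satisfies $E[w(\langle m,X\rangle)X]=\kappa m$. If $\kappa>0$, then $\|m\|=1$.

**(c)** A point $\mu\in S$ is a mean if and only if

$$P(X=-\mu)=0,\qquad E\log_\mu X=0,\qquad E[\theta\cot\theta]\ge0 .$$

In that case $E[\theta\cot\theta]=\kappa$, and $F(p)-F(\mu)\ge\frac\kappa2\|p-\mu\|^2$ for all $p\in S$. For each such $P$, this constant is optimal.

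**(d)** Almost surely, $\Pi\hat\mu_n\to m$ weakly. If the mean is unique, $\hat\mu_n$ converges to it in norm almost surely.

**Theorem 2 (the exact condition for the CLT).** Suppose $\kappa>0$, and let $\mu$ be the unique mean.

**(a)** The operator $\Lambda=\kappa I+E[(1-k)U\otimes U]$ on $\mu^\perp$ is bounded and invertible. Every sequence of near-means, in particular $\hat\mu_n$, satisfies

$$\sqrt n\log_\mu p_n=\Lambda^{-1}\sqrt n\,P_nV+o_P(1)\ \Rightarrow\ \mathcal N\big(0,\ \Lambda^{-1}E[V\otimes V]\Lambda^{-1}\big).$$

**(b)** Let $\hat\mu_n^*$ be a mean of a nonparametric bootstrap sample. The conditional law of $\sqrt n(\log_\mu\hat\mu_n^*-\log_\mu\hat\mu_n)$ converges weakly, in probability, to the same Gaussian law.

**(c)** For all $n\ge1$ and $t>0$,

$$\Pr(\|\hat\mu_n-\mu\|\ge t)\le3\exp(-n\kappa^2t^2/425).$$

**(d)** Conversely, if $\kappa=0$, there is no $p\in S$ such that every sequence of near-means satisfies $\rho(p_n,p)=O_P(n^{-1/2})$.

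The CLT in any other smooth chart follows by the delta method.

**Comparison with earlier hypotheses.** Suppose that, for some $o\in S$, the variable $\langle X,o\rangle$ is nonnegative almost surely and is not almost surely zero. Since $w\ge1$,

$$\kappa\ge E[w(\langle m,X\rangle)\langle X,o\rangle]\ge E\langle X,o\rangle>0 .$$

So Theorem 2 covers every law on a closed hemisphere that is not carried by its boundary. This includes Dai's condition (take $o\in\operatorname{supp}P$) and every ball of radius less than π/2.

It also covers laws supported on all of $S$. Take $X=\mu\cos\theta+U\sin\theta$, with $U$ symmetric and of full support in the unit sphere of $\mu^\perp$. Let $\theta$ be independent of $U$, with density $\frac12\sin\theta(1+\cos\theta)$ on $[0,\pi]$. Theorem 1(c) shows that $\mu$ is the mean and $\kappa=\pi^2/8-1>0$.

**The critical case.** Call $P$ *critical* if it has a unique mean $\mu$ and $\kappa=0$. When $-\mu\notin\operatorname{supp}P$, define, for $\lambda>0$,

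$$A=E[\phi''(\cos\theta)X\otimes X],\qquad \Gamma=E[W^2X\otimes X],\qquad R_\lambda=(A+\lambda)^{-1},$$

$$b(\lambda)=\lambda\langle\mu,R_\lambda\mu\rangle,\qquad g(\lambda)=1-\|AR_\lambda\mu\|^2,\qquad \tau(\lambda)=\operatorname{tr}(\Gamma R_\lambda^2).$$

Both $A$ and $\Gamma$ are comparable to $E[X\otimes X]$ as quadratic forms. They are therefore trace class, with kernel $L^\perp$. Let $a_1\ge a_2\ge\cdots$ be the positive eigenvalues of $A$.

**Theorem 3 (critical laws).** Let $P$ be critical, with $-\mu\notin\operatorname{supp}P$.

**(a)** $n^{1/4}\rho(\hat\mu_n,\mu)$ does not tend to $0$ in probability.

**(b)** If $\dim L<\infty$, then

$$n^{1/4}\rho(\hat\mu_n,\mu)\Rightarrow\sqrt{2\sigma Z_+},\qquad \sigma^2=\langle A^{-1}\mu,\Gamma A^{-1}\mu\rangle>0,$$

where $Z$ is standard normal and $A$ is inverted on $L$.

**(c)** Suppose $\dim L=\infty$ and $\inf_ja_{2j}/a_j>0$. Let $\lambda_n$ be the unique solution of $ng(\lambda)=\tau(\lambda)$. Then

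$$\frac{\rho(\hat\mu_n,\mu)^2}{2b(\lambda_n)}\to1\quad\text{in probability}.$$

However, no sequence of constants $r_n$ makes $r_n\log_\mu\hat\mu_n$ converge in law to a nonzero limit.

**(d)** For every $\varepsilon>0$ and $\gamma\in(0,1/4]$, some such law is supported within distance $\pi/2+\varepsilon$ of $\mu$ and has error of exact order $n^{-\gamma}$, in the sense of (b) or (c). Arbitrarily slow convergence also occurs.

Consequently, among laws with a unique mean whose antipode is outside the support, the *exact* sample mean satisfies a root-$n$ CLT if and only if $\kappa>0$. In this class no rate exponent lies strictly between $1/4$ and $1/2$. For critical laws whose support contains $-\mu$, we claim only Theorems 1 and 2(d).

**Sources of ideas.** Weak compactness of $B$ was used in [3, 12]. Our starting point is that $F$ is also convex on $B$, which parallels the hidden convexity of the trust-region problem in optimisation. Theorem 3(b) is a boundary-parameter limit of Chernoff's type. The proof of Theorem 3(c) uses the effective-dimension technique from ridge regression [2].

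## 3. Proof of Theorem 1

The classical series for $\arcsin^2$ gives

$$\phi(t)=\sum_{j\ge1}\frac{2^j(1-t)^j}{j^2\binom{2j}{j}}=(1-t)+\tfrac16(1-t)^2+\cdots,\qquad |1-t|<2 .$$

So $\phi$ extends analytically to $(-1,3)$, and $w\ge1$, $\phi''\ge1/3$ on $(-1,1]$. In particular, $\phi$ is strictly convex on $[-1,1]$. For $t=\cos\theta>-1$,

$$tw(t)=\theta\cot\theta\le1,\qquad (1+t)w(t)=\theta\cot(\theta/2)\le2. \tag{1}$$

**(a)** By dominated convergence, $F$ is sequentially weakly continuous on $B$. Also $F=F\circ\Pi$. If $p\ne q$ lie in $L$, then $\langle p-q,X\rangle\ne0$ with positive probability. Hence $F$ is strictly convex on the weakly compact set $B\cap L$, and has a unique minimiser $m$ there. Its minimisers on $B$ form the set $B\cap(m+L^\perp)$.

Every $p\in B$ is the weak limit of the unit vectors $p+\sqrt{1-\|p\|^2}\,e_j$, where the $e_j$ are orthonormal and orthogonal to $p$. Hence $\inf_SF=\min_BF$, and (a) follows.

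**(b)** Put $t=\langle m,X\rangle$. By convexity, as $s\downarrow0$ the quotients $[\phi((1-s)t)-\phi(t)]/s$ decrease to $tw(t)$, which is $-\infty$ at $t=-1$. They are bounded above by their value at $s=1$, and their expectations are nonnegative. Monotone convergence gives

$$\lim_{s\downarrow0}\frac{F((1-s)m)-F(m)}s=E[tw(t)]\ge0. \tag{2}$$

Thus $t>-1$ almost surely, and (1) yields $Ew(t)\le2$.

Put $\zeta=E[w(t)X]$. The same argument along the segment from $m$ to any $p\in B$ gives $\langle\zeta,p-m\rangle\le0$. Therefore $\|\zeta\|=\langle\zeta,m\rangle$, so either $\zeta=0$ or $m=\zeta/\|\zeta\|$. This proves (b), and shows that the limit in (2) is $\kappa$.

**(c)** For any $\mu\in S$ and $X\ne-\mu$ we have $WX=V+k\mu$, with $V\perp\mu$.

If $\mu$ is a mean, then $\langle\mu,X\rangle=\langle m,X\rangle>-1$ almost surely, and either $\kappa=0$ or $\mu=m$. So (b) gives

$$E[WX]=\kappa\mu, \tag{3}$$

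that is, $EV=0$ and $Ek=\kappa$.

Conversely, for $p\in S$ and $X\neq-\mu$, the tangent-line inequality for $\phi$ gives

$$\phi(\langle p,X\rangle)-\phi(\langle\mu,X\rangle)\ge-W\langle X,p-\mu\rangle=-\langle V,p\rangle+\tfrac k2\|p-\mu\|^2. \tag{4}$$

Taking expectations proves sufficiency and the growth inequality.

For optimality, take $p_j=(1-s)\mu+\sqrt{2s-s^2}\,e_j$, with $e_j$ orthonormal in $\mu^\perp$. Then $\frac12\|p_j-\mu\|^2=s$ and $F(p_j)\to F((1-s)m)$. Now apply (2).

**(d)** For each integer $j\ge1$, the strong law in the Hilbert space $H^{\otimes j}$ gives

$$\sup_{p\in B}|(P_n-P)\langle p,X\rangle^j|\le\|(P_n-P)X^{\otimes j}\|\to0\quad\text{a.s.}$$

Approximating $\phi$ uniformly by polynomials, we get

$$\sup_B|F_n-F|\to0\quad\text{a.s.} \tag{5}$$

Hence $F(\Pi\hat\mu_n)\to F(m)$, and every weak cluster point of $\Pi\hat\mu_n$ equals $m$. If $\|m\|=1$, then $\|\hat\mu_n-m\|^2=2-2\langle\Pi\hat\mu_n,m\rangle\to0$. ∎

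**Sample means.** Apply (a)–(c) to $P_n$, whose support has finite-dimensional span. Sample means exist, minimise $F_n$ over $B$, and satisfy

$$P_n[w(\langle\hat\mu_n,X\rangle)X]=\hat\kappa\,\hat\mu_n,\qquad\hat\kappa:=\kappa(P_n)\ge0. \tag{6}$$

A measurable choice exists. Indeed, the minimiser of $F_n+\epsilon\|\cdot\|^2$ on $B$ depends continuously on the data and tends to $m(P_n)$ as $\epsilon\downarrow0$. Add to this limit the appropriate multiple of a unit vector orthogonal to the data, chosen by Gram–Schmidt from a fixed basis.

## 4. Proof of Theorem 2

The automatic bound $EW\le2$ supplies all the integrability needed near the antipode.

**(a)** Put $\delta=\pi-\theta$. The standard formula for the Hessian of $\frac12\rho^2(\cdot,X)$ at $\mu$ is

$$K=kI+(1-k)U\otimes U.$$

It satisfies

$$\|K\|\le\max(1,|k|)\le\pi/\delta=1+\theta/\delta\le2W. \tag{7}$$

Thus $\Lambda=EK$ is bounded. Since $k\le1$, we also have $\Lambda\ge\kappa I$.

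For $u\in\mu^\perp$ define

$$r_X(u)=\phi(\langle\exp_\mu u,X\rangle)-\phi(\langle\mu,X\rangle)+\langle V,u\rangle-\tfrac12\langle u,Ku\rangle .$$

We claim that $|r_X(u)|\le9W\|u\|^2$.

- If $\|u\|\le\delta/2$, the geodesic $\exp_\mu(su)$, $0\le s\le1$, stays at distance at least $\delta/2$ from $-X$. By (7) at each of its points, the Hessian there has norm at most $2\pi/\delta$. Taylor's theorem gives $|r_X(u)|\le\frac{3\pi}{2\delta}\|u\|^2$.
- If $\|u\|>\delta/2$, use that $\frac12\rho^2(\cdot,X)$ is $\pi$-Lipschitz and $\|V\|\le\pi$. This gives $|r_X(u)|\le2\pi\|u\|+\frac\pi{2\delta}\|u\|^2\le\frac{9\pi}{2\delta}\|u\|^2$.

The claim now follows from (7).

Let $\omega_\eta=\sup_{0<\|u\|\le\eta}|r_X(u)|/\|u\|^2$. This is a lower semicontinuous, hence measurable, function of $X\ne-\mu$. By smoothness, $\omega_\eta\to0$ almost surely as $\eta\downarrow0$. Since $\omega_\eta\le9W$, also $E\omega_\eta\to0$.

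Set $Q_n(u)=-\langle P_nV,u\rangle+\frac12\langle u,\Lambda u\rangle$. For $\|u\|\le\eta$,

$$|F_n(\exp_\mu u)-F_n(\mu)-Q_n(u)|\le\big(\tfrac12\|P_nK-\Lambda\|+P_n\omega_\eta\big)\|u\|^2. \tag{8}$$

The law of large numbers applies to $k$, to $\omega_\eta$, and to the Hilbert–Schmidt-valued variable $(1-k)U\otimes U$. So the left side of (8) is $o_P(1)\|u\|^2$ along any random sequence $u$ tending to $0$ in probability.

By (5) and the growth inequality, $u_n=\log_\mu p_n\to0$ in probability. The minimiser of $Q_n$ is $z_n=\Lambda^{-1}P_nV=O_P(n^{-1/2})$. Comparing $p_n$ with $\exp_\mu z_n$ gives

$$\tfrac\kappa2\|u_n-z_n\|^2\le Q_n(u_n)-Q_n(z_n)\le o_P(1)\big(\|u_n\|^2+\|z_n\|^2+1/n\big).$$

Using $\|u_n\|^2\le2\|u_n-z_n\|^2+2\|z_n\|^2$, we obtain $u_n-z_n=o_P(n^{-1/2})$. The Hilbert-space CLT for the bounded centred variable $V$ proves (a).

**(b)** Let $P_n^*$ be the bootstrap empirical law, and work under the joint law of the data and the resampling. For a Hilbert-valued function $Y$ of $X$,

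$$E\|P_n^*Y\|\le E\|Y\|,\qquad E\|P_n^*Y-EY\|^2\le2E\|Y\|^2/n .$$

Thus $P_n^*V=O_P(n^{-1/2})$. By truncation, $P_n^*Y\to EY$ in probability for every integrable $Y$. The proofs of (5) and (a) therefore apply to $P_n^*$, with convergence in probability. Subtracting the two expansions gives

$$\sqrt n(\log_\mu\hat\mu_n^*-\log_\mu\hat\mu_n)=\Lambda^{-1}\sqrt n(P_n^*-P_n)V+o_P(1).$$

For square-integrable variables in a separable Hilbert space, the bootstrapped average has, conditionally, the same Gaussian limit as the average [5]. This proves (b).

**(c)** We may assume $t\le2$. Let $p\in S$, $r=\rho(p,\mu)$ and $d=\|p-\mu\|=2\sin(r/2)$. Differentiation shows that $r+\sin r\le2d$. Hence

$$\phi(\langle p,X\rangle)-\phi(\langle\mu,X\rangle)+\langle V,p\rangle\ge-\pi r-\pi\sin r\ge-2\pi d .$$

Put $k_t=\max(k,-4\pi/t)$. Combining the last bound with (4), we find that whenever $d\ge t$,

$$F_n(p)-F_n(\mu)\ge\tfrac12d^2P_nk_t-d\|P_nV\| .$$

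So $\|\hat\mu_n-\mu\|\ge t$ forces either $P_nk_t\le\kappa/2$ or $\|P_nV\|\ge\kappa t/4$.

We have $Ek_t\ge\kappa$, and $k_t$ lies in an interval of length at most $(4\pi+2)/t$. Hoeffding's inequality bounds the probability of the first event by $\exp(-n\kappa^2t^2/(2(4\pi+2)^2))$.

For independent centred Hilbert-valued variables of norm at most $M$, the average has norm at least $y$ with probability at most $2e^{-ny^2/(2M^2)}$ [10, Theorem 3.5]. So the second event has probability at most $2\exp(-n\kappa^2t^2/(32\pi^2))$. Both denominators are less than $425$.

**(d)** Let $\kappa=0$. The function

$$\epsilon_n(s)=[F_n((1-s)\hat\mu_n)-F_n(\hat\mu_n)]/s,\qquad 0<s\le1,$$

is nonnegative and nondecreasing. For fixed $s$, (5) and Theorem 1(d) show that it tends almost surely to $[F((1-s)m)-F(m)]/s$. By (2), it follows that $\epsilon_n(n^{-1/2})\to0$ almost surely.

Choose constants $M_n\to\infty$ with $0<M_n\le\sqrt n$ and $M_n\epsilon_n(n^{-1/2})\to0$ in probability. Put $s_n=M_n/n$. Choose measurably a unit vector $e$ orthogonal to the data and to $\hat\mu_n$, and set

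$$p_n^\pm=(1-s_n)\hat\mu_n\pm\sqrt{2s_n-s_n^2}\,e\in S.$$

Then $F_n(p_n^\pm)-F_n(\hat\mu_n)=s_n\epsilon_n(s_n)=o_P(1/n)$, so both sequences are near-means. But $\sqrt n\|p_n^+-p_n^-\|\ge2\sqrt{M_n}\to\infty$. They cannot both be within $O_P(n^{-1/2})$ of one point. ∎

## 5. Proof of Theorem 3

Constants in $\lesssim$ and $\asymp$ may depend on $P$. Write $\|x\|_M^2=\langle x,Mx\rangle$, and put

$$h=\hat\mu_n-\mu,\qquad \xi=P_n[WX],\qquad A_n=P_n[\phi''(\cos\theta)X\otimes X].$$

Theorem 1 gives $h\to0$ almost surely. Also $\|h\|^2=-2\langle\mu,h\rangle$ and $\rho(\hat\mu_n,\mu)=(1+o(1))\|h\|$. By (3), $\xi$ is centred, with covariance $\Gamma/n$. The weights $W$ and $\phi''(\cos\theta)$ are bounded.

Equation (6) can be written exactly as

$$\xi-\tilde Ah=\hat\kappa\,\hat\mu_n,\qquad \tilde A:=P_n\Big[\int_0^1\phi''(\langle\mu+sh,X\rangle)\,ds\ X\otimes X\Big]\ge0. \tag{9}$$

Away from $-1$, the function $\phi''$ is Lipschitz and bounded below. So, for small $\|h\|$,

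$$|\langle x,(\tilde A-A_n)y\rangle|\lesssim\|h\|\,\|x\|_{A_n}\|y\|_{A_n}\qquad\text{for all }x,y. \tag{10}$$

Let $(e_j)$ be an orthonormal eigenbasis of $A$ in $L$, and write $\mu=\sum\mu_je_j$. Then

$$b(\lambda)=\sum_j\frac{\lambda\mu_j^2}{a_j+\lambda},\qquad b(0+)=0,\qquad b\le g\le2b .$$

### (a) The $n^{-1/4}$ barrier

We test (9) against $v=R_\lambda\mu$. For $\lambda\le1$, abbreviating $b=b(\lambda)$ and $b'=b'(\lambda)$,

$$\langle\mu,v\rangle=b/\lambda,\qquad\|v\|\le\sqrt b/\lambda,\qquad Av=\mu-\lambda v,\qquad\|v\|_A^2=b'\ge b'(1)>0.$$

As $\lambda\downarrow0$ we have $\log b\to-\infty$, while $\lambda^{-2/3}$ is integrable at $0$. So there is a sequence $\lambda\downarrow0$ along which $\lambda^{2/3}b'/b\to\infty$. Along it, take $n=\lceil(b'/b)^2\rceil$. Then

$$n\to\infty,\qquad b\sim b'/\sqrt n,\qquad\lambda n^{3/4}\to\infty.$$

Let $\sigma_n^2=\operatorname{Var}\langle\xi,v\rangle\asymp b'/n$. Each summand of $\langle\xi,v\rangle/\sigma_n$ is bounded by a constant times

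$$\frac{\sqrt b}{\lambda\sqrt{nb'}}\asymp\frac1{\lambda n^{3/4}}\to0.$$

Lindeberg's theorem gives $\langle\xi,v\rangle/\sigma_n\Rightarrow\mathcal N(0,1)$.

Suppose that $\|h\|=o_P(n^{-1/4})$. Since $b\gtrsim n^{-1/2}$, with probability tending to one

$$\langle\hat\mu_n,v\rangle\ge\frac{\sqrt b}{\lambda}\big(\sqrt b-\|h\|\big)\ge0.$$

On this event, (9) gives $\langle\xi,v\rangle\ge\langle h,\tilde Av\rangle$. Now $E\|(A_n-A)v\|^2\lesssim b'/n$ and $E\|v\|_{A_n}^2=b'$. Therefore

$$\begin{aligned}
|\langle h,Av\rangle|&\le\tfrac12\|h\|^2+\sqrt b\,\|h\|=o_P(\sigma_n),\\
|\langle h,(A_n-A)v\rangle|&\le\|h\|\,O_P(\sigma_n)=o_P(\sigma_n),\\
|\langle h,(\tilde A-A_n)v\rangle|&\lesssim\|h\|^2\|v\|_{A_n}=o_P(\sigma_n).
\end{aligned}$$

Thus $\langle\xi,v\rangle/\sigma_n\ge-o_P(1)$, which contradicts the normal limit.

### (b) Finite rank

On the finite-dimensional space $L$, we have $\tilde A\to A$ almost surely, and $A$ is invertible. Taking the inner product of (9) with $h$ gives

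$$\langle\xi,\Pi h\rangle-\|\Pi h\|^2_{\tilde A}=\hat\kappa\|h\|^2/2\ge0.$$

Hence $\Pi h=O_P(n^{-1/2})$. By (9), $\hat\kappa=O_P(n^{-1/2})$ as well, and

$$\Pi h=A^{-1}(\xi-\hat\kappa\mu)+o_P(n^{-1/2}).$$

Put $y=\|h\|^2/2=-\langle\mu,\Pi h\rangle\ge0$ and $z=\hat\kappa\langle\mu,A^{-1}\mu\rangle\ge0$. Then

$$y-z=-\langle A^{-1}\mu,\xi\rangle+o_P(n^{-1/2}).$$

If $z>0$, then (6) implies $\hat\mu_n\in L$, so $y=\|\Pi h\|^2/2$. Thus $\min(y,z)=O_P(1/n)$. Since $y=(y-z)_++\min(y,z)$, we conclude that $\sqrt n\,y\Rightarrow\sigma Z_+$.

### (c) Infinite rank

The function $g$ increases continuously from $0$ to $1$, and $\tau$ decreases continuously from $\infty$ to $0$. So $\lambda_n$ is well defined and tends to $0$. Write

$$\lambda=\lambda_n,\qquad b=b(\lambda),\qquad R=R_\lambda,\qquad N=\operatorname{tr}(AR).$$

*Step 1: spectral estimates.* Let $J=\#\{j:a_j\ge\lambda\}$, so $J\to\infty$. The eigenvalue hypothesis gives

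$$T:=\lambda^{-1}\sum_{j>J}a_j\ge Ja_{2J}/\lambda\gtrsim J.$$

We have $\tau(\lambda)=\sum_j\langle e_j,\Gamma e_j\rangle/(a_j+\lambda)^2$, with $\langle e_j,\Gamma e_j\rangle\asymp a_j$. In both $N$ and $\lambda\tau(\lambda)$, the indices $j\le J$ contribute $O(J)$, and the others contribute $\asymp T$. Hence $N\asymp\lambda\tau(\lambda)\asymp T\to\infty$. The equation defining $\lambda$ now gives

$$\frac N{n\lambda}\asymp b\to0,\qquad\frac1{n\lambda}=o(b). \tag{11}$$

The indices $j>J$ carry a fixed positive fraction of $\tau(\lambda)$. For these indices, $(a_j+s\lambda)/(a_j+\lambda)$ differs from $1$ by at least $|s-1|/2$. Since $g$ is increasing and $\tau(\lambda)/n=g(\lambda)\ge b$, for each fixed $s\in[\frac12,2]\setminus\{1\}$ there is $c_s>0$ such that, for large $n$,

$$\frac{\tau(s\lambda)}n-g(s\lambda)\quad\begin{cases}\ \ge c_sb,&s<1,\\ \ \le-c_sb,&s>1.\end{cases} \tag{12}$$

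*Step 2: replacing $\tilde A$ by $A$.* We have

$$E\|R^{1/2}(A_n-A)R^{1/2}\|_{\rm HS}^2\lesssim\frac{E\|R^{1/2}X\|^4}n\lesssim\frac N{n\lambda}\to0.$$

Together with (10), this shows that $D:=R^{1/2}(\tilde A-A)R^{1/2}$ has operator norm $o_P(1)$.

Define the norm $|x|=\lambda^{-1/2}\|R^{-1/2}x\|$. It satisfies

$$\|x\|\le|x|,\qquad|\langle\mu,x\rangle|\le\sqrt b\,|x|. \tag{13}$$

For $s\in[\frac12,2]$ put

$$h_s=(A+s\lambda)^{-1}(\xi-s\lambda\mu),\qquad\tilde h_s=(\tilde A+s\lambda)^{-1}(\xi-s\lambda\mu).$$

The map $x\mapsto\lambda^{-1/2}R^{-1/2}x$ sends these vectors to $M_s^{-1}z_s$ and $(M_s+D)^{-1}z_s$, where

$$M_s=I+(s-1)\lambda R\ge\tfrac12I,\qquad z_s=\lambda^{-1/2}R^{1/2}\xi-s\lambda^{1/2}R^{1/2}\mu.$$

Here $E\|\lambda^{-1/2}R^{1/2}\xi\|^2\asymp N/(n\lambda)\asymp b$ and $\|\lambda^{1/2}R^{1/2}\mu\|^2=b$. Consequently, uniformly in $s$,

$$|h_s|=O_P(\sqrt b),\qquad|\tilde h_s-h_s|=o_P(\sqrt b),\qquad|h_s-h_1|\le|s-1|\,O_P(\sqrt b). \tag{14}$$

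*Step 3: concentration of the norm.* Fix $s$. Since $\mu+h_s=AR_{s\lambda}\mu+R_{s\lambda}\xi$,

$$\|\mu+h_s\|^2=1-g(s\lambda)+2\langle AR_{s\lambda}^2\mu,\xi\rangle+\|R_{s\lambda}\xi\|^2.$$

The cross term is centred. Its variance is $\lesssim\langle\mu,R\mu\rangle/n=b/(n\lambda)=o(b^2)$.

The last term is $\|P_nY\|^2$, where $Y=R_{s\lambda}WX$ is centred and $\|Y\|\lesssim1/\lambda$. The covariance $\Sigma$ of $Y$ satisfies $\|\Sigma\|\lesssim1/\lambda$ and $\operatorname{tr}\Sigma=\tau(s\lambda)\lesssim nb$. So $E\|P_nY\|^2=\tau(s\lambda)/n$, and

$$\operatorname{Var}\|P_nY\|^2\le\frac{E\|Y\|^4}{n^3}+\frac{2\|\Sigma\|_{\rm HS}^2}{n^2}\lesssim\frac b{(n\lambda)^2}+\frac b{n\lambda}=o(b^2).$$

With (13) and (14), we obtain

$$\|\mu+\tilde h_s\|^2-1=\tau(s\lambda)/n-g(s\lambda)+o_P(b). \tag{15}$$

*Step 4: locating $\hat\kappa$.* By (9),

$$\mu+\tilde h_s=(\tilde A+s\lambda)^{-1}(\tilde A+\hat\kappa)\hat\mu_n .$$

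By the spectral theorem, this vector has norm at least $1$ if $s\lambda\le\hat\kappa$, and at most $1$ if $s\lambda\ge\hat\kappa$. So (12) and (15) imply that $\hat s:=\hat\kappa/\lambda\to1$ in probability.

Since $h=\tilde h_{\hat s}$, (14) gives $|h-h_1|=o_P(\sqrt b)$. By (13),

$$\|h\|^2=-2\langle\mu,h\rangle=2b-2\langle R\mu,\xi\rangle+o_P(b).$$

The middle term is centred, with variance $\lesssim b/(n\lambda)=o(b^2)$. Thus $\|h\|^2/(2b)\to1$ in probability.

*Step 5: no nonzero limit law.* With probability tending to one, $\hat\kappa>0$, and hence $h\in L$ by (6). Also $\|h\|_A^2\le\lambda|h|^2=o_P(b)$, so $\langle h,e_j\rangle/\|h\|\to0$ in probability for each $j$. It follows that $\langle h,x\rangle/\|h\|\to0$ in probability for every $x\in H$.

Finally, $\log_\mu\hat\mu_n=h+O(\|h\|^2)$. If $r_n\log_\mu\hat\mu_n\Rightarrow G$, then $r_n\|h\|$ is tight, so $\langle G,x\rangle=0$ almost surely for every $x$. Hence $G=0$.

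### (d) Examples

Take $\varepsilon<\pi/2$, a number $\alpha>1$, an orthonormal basis $(e_j)$ of $H$, and a unit vector $\mu=\sum\mu_je_j$ with $\sup_j|\mu_j|\le\sin\varepsilon$. Define $P$ by

$$P\{\pm e_j\}\ \propto\ j^{-\alpha}/w(\pm\mu_j).$$

Its support lies within distance $\pi/2+\varepsilon$ of $\mu$. Also $L=H$ and $E[WX]=0$. By Theorem 1, $P$ is critical with mean $\mu$.

The operators $A$ and $\Gamma$ are diagonal, with entries $\asymp j^{-\alpha}$. So (c) applies, and $\tau(\lambda)\asymp\lambda^{-1-1/\alpha}$.

For $0<\beta<1$, choose $\mu_j^2\propto(j+j_0)^{-1-\alpha\beta}$, with $j_0$ large enough that $\sup_j|\mu_j|\le\sin\varepsilon$. Splitting the sum for $b$ at $j=\lambda^{-1/\alpha}$ gives $b(\lambda)\asymp\lambda^\beta$. Therefore

$$\sqrt{b(\lambda_n)}\asymp n^{-\gamma},\qquad\gamma=\frac{\beta}{2(1+\beta+1/\alpha)}.$$

These exponents fill the interval $(0,1/4)$.

For $\gamma=1/4$, keep only the atoms with $j\le d$, take $\mu=d^{-1/2}\sum_{j\le d}e_j$ with $d$ large, and apply (b).

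Finally, in the infinite construction, (11) gives $n\lambda_n\to\infty$. So for large $n$, the diagonal entries of $A$ with index $j\ge n$ are at most $\lambda_n$. Hence $2b(\lambda_n)\ge\sum_{j\ge n}\mu_j^2$, and this tail can be chosen to decrease arbitrarily slowly. ∎
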